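\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Infinite oscillation for supercritical semilinear elliptic equations in discs under the optimal growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive radial solutions of $-\Delta u=\la f(|x|,u)$ in the unit disc with zero boundary values, where $f\ge0$ is of class $C^1$ and $|\partial_rf|\le Lf$. Our only assumption at infinity is that the primitive of $f(0,\cdot)$ has no upper bound of the Trudinger--Moser form $Ce^{au^2}$. We prove that a singular solution exists, and that for every singular solution $(\la^*,U^*)$ and every $k\ge1$ there is a regular solution with parameter $\la^*$ which crosses $U^*$ exactly $k$ times. Its radial Morse index is $k$ unless it is degenerate. In the autonomous case, the bifurcation curve oscillates infinitely often around a value of $\la$ if and only if that value admits a singular solution. This removes the structural hypotheses from the oscillation theorems of Naimen, Kikuchi--Kumagai and Kumagai, and extends them to nonautonomous equations. No weaker lower bound on the growth is sufficient.
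\end{abstract}

\tableofcontents

\section{Introduction}
We consider the problem
\begin{equation}\label{p0}
\begin{cases}
-\Delta u=\la f(|x|,u),\ u>0&\text{ in }D,\\
u=0&\text{ on }\partial D,
\end{cases}
\end{equation}
where $D\subset\R^2$ is the unit disc, $\la>0$, and $f$ is nonnegative. Our goal is to show that growth beyond the Trudinger--Moser range is by itself enough to produce infinitely many solutions.

The model for such a result is due to Joseph--Lundgren \cite{JL}. For $f=e^u$ in a ball of dimension $3\le N\le9$, the bifurcation curve oscillates infinitely often around the parameter $\la^*$ of a singular solution. In dimension two this does not happen for $f=e^{u^p}$ with $1\le p\le2$, by the estimates of Atkinson--Peletier \cite{AP1,AP2}. The case $p>2$ was first examined in \cite{AP2} and by McLeod--McLeod \cite{MM}.

For this case and for multiple exponential growth, infinite oscillation was proved by Naimen through an analysis of infinite towers of bubbles; see \cite{N1,N2} and the references there. His general result, Theorem 2.6 of \cite{N2}, concerns autonomous nonlinearities $f=e^{g(u)}$. Its hypothesis (H1) requires, among other things, that $g$ be eventually increasing and convex and that
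\begin{equation}\label{q}
\lim_{s\to\infty}\frac{g'(s)^2}{g(s)g''(s)}=q\in[1,2).
\end{equation}
It also assumes the existence of a singular solution with a two-sided asymptotic bound, called (C). Theorem 2.9 of \cite{N2} verifies this assumption under conditions on five derivatives of $g$, using the singular solutions of Fujishima--Ioku--Ruf--Terraneo \cite{FIRT}.

The class of nonlinearities has since been enlarged. Kikuchi--Kumagai \cite{KK} obtained oscillation around a singular solution under \eqref{q} and bounds on three derivatives of $gg''/g'^2$. Kumagai \cite[Theorem 1.3]{Ku2} extended this to a wider class, which still satisfies \eqref{q}. He also gave conditions for uniqueness of the singular solution, and examples with a one-parameter family of singular solutions and a nonconvergent bifurcation curve. Earlier, he had proved in \cite{Ku1} that the curve has infinitely many turning points if $f$ is analytic and its primitive $F$ satisfies
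\begin{equation}\label{ku}
\limsup_{s\to\infty}\Bigl(\frac{F\log F}{f}\Bigr)'(s)<\frac12.
\end{equation}
That conclusion does not give infinitely many solutions at one value of $\la$. For finite bubble towers in symmetric domains, see del Pino--Guerra--Musso \cite{DGM}.

All these oscillation results rest on differential conditions on $f$, and all are autonomous. It is natural to ask whether the size of $f$ alone forces the phenomenon. Our main result, Theorem \ref{th:main}, shows that it does. We need no monotonicity, convexity, or condition like \eqref{q} or \eqref{ku}. Radial weights are allowed, and the oscillation takes place around every singular solution.

\subsection{Radial setting with supercritical growth}
We put $f_0(s)=f(0,s)$ and $F(s)=\int_0^sf_0$, and use the following assumptions.
\begin{enumerate}
\item[(A1)] $f\in C^1([0,1]\times[0,\infty))$, $f\ge0$, and $|\partial_rf(r,s)|\le Lf(r,s)$ for some constant $L\ge0$.
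\item[(A2)] $\displaystyle\limsup_{s\to\infty}\frac{\log F(s)}{s^2}=\infty$.
\end{enumerate}
Condition (A1) holds for each product $h(r)f(s)$ of $C^1$ functions $h>0$ and $f\ge0$, and for finite sums of such products. In particular it follows from the standing hypothesis (H0) of \cite{N2}. Condition (A2) says exactly that $F(s)\le Ce^{as^2}$ fails for all constants $C$ and $a$.

The assumptions of the oscillation results above imply $\log F(s)\ge cs^p$ for some $p>2$ and all large $s$, and hence imply (A2). Further examples are given, for large $s$, by
\[
e^{s^2\log\log s},\qquad e^{s^3+\sin s^3},\qquad e^{s^3}\sin^2s,\qquad \exp\bigl(s^{2+\sin\log\log s}\bigr).
\]

Radial solutions of \eqref{p0} are the solutions $u\in C^2([0,1])$ of
\begin{equation}\label{p}
\begin{cases}
-u''-\frac1ru'=\la f(r,u),\ u>0\ \text{ in }(0,1),\\
u'(0)=0=u(1).
\end{cases}
\end{equation}
The corresponding singular problem, for $(\la,U)\in(0,\infty)\times C^2((0,1])$, is
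\begin{equation}\label{sg}
\begin{cases}
-U''-\frac1rU'=\la f(r,U),\ U>0\ \text{ in }(0,1),\\
\lim_{r\to0^+}U(r)=\infty,\ U(1)=0.
\end{cases}
\end{equation}
We write $\Lambda^*$ for the set of $\la>0$ for which \eqref{sg} has a solution.

\subsection{Oscillation analysis without limit profiles}
Under (A2), rescaled solutions need not have a limit profile. We work instead in the plane of Cauchy data at $r=1$. In the variable $\log(1/r)$ the flow preserves area. Together with (A2), this shows that the data of regular and singular solutions form a null set with connected complement. Plane topology then forces the curve of regular data to accumulate at a singular datum.

Next we show that any two singular solutions cross infinitely often. As a consequence, the curve of regular data winds around each singular datum an unbounded number of times. The passage from intersection numbers to oscillation follows the idea of Miyamoto \cite{Mi}, which is also used in \cite{N2}.

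When $f$ depends on $r$, the boundary condition in \eqref{sg} cannot be arranged by scaling. We obtain it by reparametrizing an autonomous singular solution. The fixed point argument for the new parameter has constants which depend only on $L$.

\subsection{Organization}
Section \ref{sec:main} states the results and Section \ref{sec:pre} collects the tools. The intersection properties are proved in Section \ref{sec:int} and the oscillation theorems in Section \ref{sec:bif}. Section \ref{sec:opt} treats optimality.

\section{Main results: Infinite oscillation from growth alone}\label{sec:main}
We extend $f$ by $f(r,s)=\max\{1+s,0\}f(r,0)$ for $s<0$. The extension is nonnegative and locally Lipschitz, vanishes for $s\le-1$, and satisfies $|\partial_rf|\le Lf$. For $\la>0$ and $\mu\in\R$, let $v_\mu=v_{\la,\mu}\in C^2([0,1])$ be the solution of
\begin{equation}\label{ode}
-v''-\frac1rv'=\la f(r,v)\ \text{ in }(0,1]
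\end{equation}
with $v(0)=\mu$ and $v'(0)=0$. We denote by $Z_I[w]$ the number of zeros of a function $w$ in an interval $I$.

\subsection{Intersection properties}
Let $\mathcal S_\la$ be the set of solutions $V$ of \eqref{ode} such that $V(r)\to\infty$ as $r\to0^+$. No condition is imposed at $r=1$. Convergence and connectedness refer to $C^2_{\rm loc}((0,1])$.

\begin{theorem}\label{th:int}
Assume (A1) and (A2), and let $\la>0$.
\begin{enumerate}
\item[(i)] The set $\mathcal S_\la$ is nonempty and connected. Each of its elements is the limit of a sequence $(v_{\mu_n})$ with $\mu_n\to\infty$.
\item[(ii)] Any two distinct elements of $\mathcal S_\la$ intersect infinitely often.
\item[(iii)] If $(v_{\mu_n})$ converges to some element of $\mathcal S_\la$, then $Z_{(0,1)}[v_{\mu_n}-V]\to\infty$ for every $V\in\mathcal S_\la$.
\end{enumerate}
\end{theorem}

\subsection{Infinite oscillations around singular solutions}
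For a solution $u$ of \eqref{p}, let $\kappa_1(u)<\kappa_2(u)<\cdots$ be the Dirichlet eigenvalues of $-\Delta-\la\,\partial_sf(|x|,u)$ on radial functions. The following is our main result.

\begin{theorem}\label{th:main}
Assume (A1) and (A2).
\begin{enumerate}
\item[(i)] The set $\Lambda^*$ is not empty.
\item[(ii)] Let $(\la^*,U^*)$ be any solution of \eqref{sg}. Then \eqref{p} with $\la=\la^*$ has solutions $u_1,u_2,\dots$ such that $u_k(0)$ increases strictly to infinity and, for every $k\ge1$,
\begin{gather}
Z_{(0,1)}[u_k-U^*]=k,\qquad(-1)^k\bigl(|(U^*)'(1)|-|u_k'(1)|\bigr)>0,\label{cross}\\
\kappa_k(u_k)\le0\le\kappa_{k+1}(u_k).\label{index}
\end{gather}
\item[(iii)] A number $\la>0$ belongs to $\Lambda^*$ if and only if $\mu\mapsto v_{\la,\mu}(1)$ takes both positive and negative values on every half-line $(\mu_0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
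Assume (A1) and (A2). For each $\la^*\in\Lambda^*$ and $n\in\mathbb N$, problem \eqref{p} has at least $n$ solutions for all $\la$ in a neighborhood of $\la^*$.
\end{corollary}

Now suppose that $f=f(s)$ is independent of $r$ and positive on $(0,\infty)$. By scaling, for each $\mu>0$ there is exactly one solution $(\la(\mu),u(\mu,\cdot))$ of \eqref{p} with $u(\mu,0)=\mu$. We say that a function of $\mu$ \emph{oscillates around} $c$ if it takes values both above and below $c$ on every half-line $(\mu_0,\infty)$.

\begin{theorem}\label{th:aut}
Let $f\in C^1([0,\infty))$ be positive on $(0,\infty)$ and satisfy (A2).
\begin{enumerate}
\item[(i)] The function $\la(\mu)$ oscillates around $\la^*>0$ if and only if $\la^*\in\Lambda^*$. In particular, $\Lambda^*$ is a nonempty interval, possibly a point, with endpoints $\liminf_{\mu\to\infty}\la(\mu)$ and $\limsup_{\mu\to\infty}\la(\mu)$.
\item[(ii)] For every solution $(\la^*,U^*)$ of \eqref{sg}, the derivative $u_r(\mu,1)$ oscillates around $(U^*)'(1)$, and
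\begin{equation}\label{limsup}
\limsup_{\mu\to\infty}Z_{(0,1)}[u(\mu,\cdot)-U^*]=\infty.
\end{equation}
\item[(iii)] Every solution of \eqref{sg} is the limit of $(\la(\mu),u(\mu,\cdot))$ along some sequence $\mu\to\infty$. Either \eqref{sg} has exactly one solution $(\la^*,U^*)$ and the whole curve converges to it, or it has continuum many.
\end{enumerate}
\end{theorem}

Thus conclusions (i) and (ii) of \cite[Theorem 2.6]{N2} hold with (A2) in place of the hypotheses (H1), (H2) and (C) there, and the sufficient condition for oscillation becomes an equivalence. Conclusion (iii) of that theorem is \eqref{limsup} with a full limit. The next result shows that the full limit is false in our generality.

\subsection{Optimality}
\begin{proposition}\label{pr:opt}
\begin{enumerate}
\item[(i)] If $f(s)=e^{as^2}$ with $a>0$, then \eqref{p} has finitely many solutions for each $\la>0$.
\item[(ii)] Let $\Psi$ be a locally bounded function on $[0,\infty)$. There is a smooth, increasing, log-convex function $f\ge\Psi$ satisfying (A2) for which \eqref{p} has infinitely many solutions for every small $\la>0$. For this $f$, every solution $(\la^*,U^*)$ of \eqref{sg} satisfies
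\[
\liminf_{\mu\to\infty}Z_{(0,1)}[u(\mu,\cdot)-U^*]\le6.
\]
\end{enumerate}
\end{proposition}

Part (i) is essentially due to Atkinson--Peletier \cite{AP1,AP2}. A primitive which violates (A2) is eventually smaller than the primitive of some $e^{as^2}$. Hence (A2) is the weakest lower bound on the growth of $F$ that forces infinite multiplicity. Part (ii) contrasts with \cite{Ku1}, where uniqueness for small $\la$ is proved for positive $f$ under \eqref{ku}.

\section{Preliminaries}\label{sec:pre}
We assume (A1) and (A2) until the end of Section \ref{sec:bif}. By (A1),
\begin{equation}\label{cmp}
e^{-Lr}f_0(s)\le f(r,s)\le e^{Lr}f_0(s).
\end{equation}
From now on we take $F(s)=\int_{-1}^sf_0$. This changes $F$ by a constant and makes it nonnegative and nondecreasing on $\R$.

\subsection{The phase plane}
Fix $\la>0$. The substitution $y(t)=v(e^{-t})$ turns \eqref{ode} into
\begin{equation}\label{E}
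y''+W(t,y)=0\quad(t\ge0),\qquad W(t,s)=\la e^{-2t}f(e^{-t},s).
\end{equation}
Solutions are concave, so they are bounded above on bounded intervals. Moreover, $W$ is bounded on sets where $s$ is bounded above. Therefore every local solution extends to $[0,\infty)$. If $f$ is independent of $r$, the same argument extends it to $\R$.

We identify $\R^2$ with $\mathbb C$ and write $y(\cdot;z)$ for the solution with $y(0)+iy'(0)=z$. The map
\[
\Phi_T(z)=y(T;z)+iy'(T;z)
\]
is a homeomorphism of the plane. It preserves area by Liouville's theorem, because the vector field of \eqref{E} is locally Lipschitz and divergence free.

Put $y_\mu(t)=v_\mu(e^{-t})$. It is the unique bounded solution of
\begin{equation}\label{vol}
y(t)=\mu-\int_t^\infty(\sigma-t)W(\sigma,y(\sigma))\,d\sigma.
\end{equation}
By the usual contraction argument, $v_{\la,\mu}$ depends continuously on $(\la,\mu)$ in $C^1([0,1])$. Define
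\begin{gather*}
\ga(\mu)=y_\mu(0)+iy_\mu'(0),\qquad\Gamma=\ga(\R),\\
\Sigma=\{z:\ y(t;z)\to\infty\text{ as }t\to\infty\},\qquad
K=\{z:\ y'(t;z)\ge0\text{ for all }t\ge0\}.
\end{gather*}
The curve $\ga$ is continuous and injective, and $\ga(\mu)=\mu$ for $\mu\le-1$. The set $K$ is closed. Taking Cauchy data is a homeomorphism from $\mathcal S_\la$ onto $\Sigma$.

\begin{lemma}\label{lem:K}
The set $K$ is the disjoint union of $\Gamma$ and $\Sigma$. If $z\in\Sigma$, then $y'(\cdot;z)>0$.
\end{lemma}
\begin{proof}
By \eqref{vol}, $y_\mu$ is nondecreasing and bounded. A concave function tending to $\infty$ has positive derivative. Finally, if $z\in K\setminus\Sigma$, then $y(\cdot;z)$ has a finite limit $\mu$ and its derivative tends to zero. Integrating \eqref{E} twice gives \eqref{vol}.
\end{proof}

\subsection{Identities}
Multiplying \eqref{E} by $y'$, we get
\begin{equation}\label{en}
y'(t_1)^2-y'(t_2)^2=2\int_{t_1}^{t_2}W(t,y)y'\,dt.
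\end{equation}
For a nondecreasing solution, this and \eqref{cmp} give
\begin{equation}\label{Fb}
F(y(t))\le F(y(0))+\frac{e^L}{2\la}\,y'(0)^2e^{2t}\qquad(t\ge0).
\end{equation}
We also fix $T_0\ge0$ with $Le^{-T_0}\le1$. Then (A1) yields
\begin{equation}\label{dec}
\partial_tW\le-W\qquad(t\ge T_0).
\end{equation}

Zeros will be counted by a Pr\"ufer angle. Let $d\in C^2([0,\infty))$ be positive for large $t$, and suppose $d+id'$ never vanishes. Take the continuous argument of $d+id'$ which lies in $(-\pi/2,\pi/2)$ for large $t$, and let $\Theta[d]$ be its value at $t=0$. This number is continuous under $C^1_{\rm loc}$ convergence of such functions, provided they are positive on a common half-line.

\begin{lemma}\label{lem:ang}
We have $Z_{(0,\infty)}[d]=\#\{j\in\mathbb Z:\ j\ge0,\ (j+\frac12)\pi<\Theta[d]\}$. The same formula with $\le$ in place of $<$ gives $Z_{[0,\infty)}[d]$.
\end{lemma}
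\begin{proof}
The zeros of $d$ are the points where the argument belongs to $\pi/2+\pi\mathbb Z$. At these points its derivative $(dd''-d'^2)/(d^2+d'^2)$ equals $-1$. So each of these levels is crossed at most once, and only downward.
\end{proof}

\subsection{Notes on plane continua}
A \emph{continuum} is a nonempty compact connected metric space. It is \emph{indecomposable} if it is not the union of two proper subcontinua. The \emph{composant} of a point is the union of all proper subcontinua containing it. We write $S^2=\mathbb C\cup\{\infty\}$ and use two classical theorems.
\begin{enumerate}
\item[(T1)] (Janiszewski; \cite[\S61.I]{Kur}.) If $C_1,C_2\subset S^2$ are continua and $C_1\cap C_2$ is disconnected, then $S^2\setminus(C_1\cup C_2)$ is disconnected.
\item[(T2)] (\cite[\S48.VI]{Kur}.) An indecomposable continuum with more than one point has uncountably many composants. They are pairwise disjoint, and each is connected and dense.
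\end{enumerate}

\section{Intersection estimates}\label{sec:int}
In this section $\la>0$ is fixed.

\subsection{The limit set of regular solutions}
The growth condition is used only through the next lemma.

\begin{lemma}\label{lem:area}
The set $K$ has area zero and $\mathbb C\setminus K$ is connected. For each $z\in K$ we have $y'(t;z)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
By (A2) there are $s_j\to\infty$ such that $T_j=\frac13\log F(s_j)$ satisfies $T_j/s_j^2\to\infty$. Let $R>0$, let $z\in K$ with $|z|\le R$, and write $y=y(\cdot;z)$. For large $j$, uniformly in $z$, \eqref{Fb} gives
\[
F(y(T_j))\le C_RF(s_j)^{2/3}<F(s_j).
\]
Hence $-R\le y(T_j)<s_j$. By concavity,
\[
0\le y'(T_j)\le\frac{y(T_j)-y(0)}{T_j}\le\frac{s_j+R}{T_j}.
\]
Since $y'$ is monotone, this proves $y'(t)\to0$. It also shows that $\Phi_{T_j}$ maps $K\cap\{|z|\le R\}$ into a rectangle of area $(s_j+R)^2/T_j$. This area tends to zero and $\Phi_{T_j}$ preserves area, so $K$ is a null set.

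Finally, $\mathbb C\setminus K$ is the union of the connected sets $\Phi_T^{-1}(\{\operatorname{Im}z<0\})$, $T\ge0$. These sets increase with $T$ by concavity, so their union is connected.
\end{proof}

Let $\hat K=K\cup\{\infty\}$, a compact subset of $S^2$. The complement of any subset of $\hat K$ contains the dense connected set $\mathbb C\setminus K$. Therefore
\begin{equation}\label{nonsep}
S^2\setminus C\ \text{ is connected for every }C\subset\hat K.
\end{equation}
Taking closures in $S^2$, we define the limit set
\[
\omega=\bigcap_{b\in\R}\overline{\ga([b,\infty))}\subset\hat K.
\]
It is a continuum, being a nested intersection of continua.

\begin{lemma}\label{lem:om}
Either $\omega\subset\Sigma$, or $\ga(\mu)\in\omega$ for all large $\mu$. In both cases $\omega\cap\Sigma$ is connected and dense in $\omega$. In particular it is not empty.
\end{lemma}
\begin{proof}
Setting $\ga(-\infty)=\infty$ makes $\ga$ a continuous injection of $[-\infty,\infty)$ onto $\hat K\setminus\Sigma$. We first claim that $\ga^{-1}(C)$ is an interval for every continuum $C\subset\hat K$. Let $\mu_1<\mu_2$ belong to $\ga^{-1}(C)$. By (T1) and \eqref{nonsep}, the intersection of $C$ with the arc $\ga([\mu_1,\mu_2])$ is connected. It contains both endpoints, so it is the whole arc. This proves the claim.

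There is nothing to prove if $\omega\subset\Sigma$. Otherwise the closed set $\ga^{-1}(\omega)$ has a least element $a\in[-\infty,\infty)$. For $b>a$, the continuum $\overline{\ga([b,\infty))}$ contains $\ga(a)$, and by the claim it contains $\ga([a,\infty))$. Hence
\begin{equation}\label{tail}
\omega=\overline{\ga([b,\infty))}\quad\text{for every }b\ge a.
\end{equation}

Suppose $\omega=C_1\cup C_2$ with continua $C_1,C_2$. One of the intervals $\ga^{-1}(C_i)$ is unbounded above, and then $C_i=\omega$ by \eqref{tail}. Thus $\omega$ is indecomposable. In particular, the arcs $\ga([a,b])$ are proper subcontinua, so $\ga([a,\infty))$ lies in one composant. By (T2) there is another composant, which is connected and dense in $\omega$. By the choice of $a$, it is contained in $\Sigma$. So $\omega\cap\Sigma$ contains a connected set which is dense in $\omega$, and the lemma follows.
\end{proof}

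\subsection{Oscillation of singular solutions}
The property in the next lemma was observed by Kumagai for the family constructed in \cite[Theorem 1.1]{Ku2}. We show that it always holds.

\begin{lemma}\label{lem:two}
If $z_1,z_2\in\Sigma$ are distinct, then $y(\cdot;z_1)-y(\cdot;z_2)$ has arbitrarily large zeros.
\end{lemma}
\begin{proof}
Write $Y_i=y(\cdot;z_i)$ and suppose, after relabeling, that $Y_1<Y_2$ for large $t$. Let $t_i(s)$ be the inverse function of $Y_i$ and put $m_i(s)=Y_i'(t_i(s))$. For all large $s$ we have $\delta(s):=t_1(s)-t_2(s)>0$ and $t_2(s)\ge T_0$. By \eqref{en} and Lemma \ref{lem:area},
\[
m_i(s)^2=2\int_s^\infty W(t_i(\sigma),\sigma)\,d\sigma.
\]
By \eqref{dec}, $W(t_1(\sigma),\sigma)\le e^{-\delta(\sigma)}W(t_2(\sigma),\sigma)$. It follows first that $m_1\le m_2$, so $\delta'=1/m_1-1/m_2\ge0$. Using this monotonicity in the same inequality, we obtain $m_1^2\le e^{-\delta}m_2^2$. Regard $\delta$ as a function of $t_2$. Then
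\[
\frac{d\delta}{dt_2}=\frac{m_2}{m_1}-1\ge e^{\delta/2}-1.
\]
A positive solution of this inequality blows up at a finite value of $t_2$. This is impossible, since $\delta$ is defined for all large $t_2$.
\end{proof}

We also need the linearized version. In the autonomous case it is closely related to the estimates for stable radial solutions of Cabr\'e--Capella \cite{CC} and Villegas \cite{V}. As in those papers, we use the equation satisfied by the derivative of the solution.

\begin{lemma}\label{lem:lin}
Let $z\in\Sigma$ and $Y=y(\cdot;z)$. Every solution of
\begin{equation}\label{lin}
\varphi''+\partial_sW(t,Y)\varphi=0
\end{equation}
on a half-line where $Y>0$ has arbitrarily large zeros.
\end{lemma}
\begin{proof}
If not, we may assume $\varphi>0$ and $Y>0$ on $[T,\infty)$ with $T\ge T_0$. The function $m=Y'$ is positive, nonincreasing, and tends to zero. Put $\xi=\varphi/m$ and $P=m^2\xi'=m\varphi'-m'\varphi$. Differentiating \eqref{E} and using \eqref{dec}, we find
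\[
P'=\partial_tW(t,Y)\,\varphi\le-W(t,Y)\,\varphi=mm'\xi\le0.
\]
If $P(t_1)<0$, then $\xi'\le P(t_1)/m(t_1)^2$ on $[t_1,\infty)$, which contradicts $\xi>0$. Hence $P\ge0$ and $\xi$ is nondecreasing. Consequently
\[
P(t)\ge\int_t^\infty(-mm')\xi\,d\sigma\ge\tfrac12m(t)^2\xi(t).
\]
This gives $\xi'\ge\xi/2$, and then $m^2\le2P(T)/\xi\le Ce^{-t/2}$. So $m$ is integrable and $Y$ is bounded, a contradiction.
\end{proof}

\begin{lemma}\label{lem:div}
If $\ga(\mu_n)\to z_0\in\Sigma$, then $Z_{(0,\infty)}[y(\cdot;z)-y_{\mu_n}]\to\infty$ for every $z\in\Sigma$.
\end{lemma}
\begin{proof}
Put $Y=y(\cdot;z)$ and $d_n=Y-y_{\mu_n}$. If $z\ne z_0$, then $d_n\to Y-y(\cdot;z_0)$ locally uniformly. The limit has infinitely many zeros by Lemma \ref{lem:two}, and they are simple by uniqueness for \eqref{E}. The conclusion follows in this case.

If $z=z_0$, choose $T$ with $Y(T)>0$. On $[T,\infty)$ we have $d_n''+c_nd_n=0$, where $c_n\to\partial_sW(t,Y)$ locally uniformly. Divide $d_n$ by $|d_n(T)|+|d_n'(T)|>0$. Every subsequence then has a further subsequence converging in $C^1_{\rm loc}$ to a nontrivial solution of \eqref{lin}. By Lemma \ref{lem:lin}, this limit has infinitely many simple zeros, and the conclusion follows again.
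\end{proof}

\subsection{Proof of Theorem \ref{th:int}}
For $z\in\Sigma$ we define
\begin{equation}\label{theta}
\theta(\mu)=\Theta[y(\cdot;z)-y_\mu].
\end{equation}
Since $y_\mu\le\mu$ and $y(t;z)\to\infty$, this is a continuous function on $\R$. It is an argument of $z-\ga(\mu)$. By Lemma \ref{lem:om} there are $\mu_n\to\infty$ such that $\ga(\mu_n)$ converges to a point of $\Sigma$. Lemmas \ref{lem:div} and \ref{lem:ang} therefore give, for every $z\in\Sigma$,
\begin{equation}\label{wind}
\limsup_{\mu\to\infty}\theta(\mu)=\infty.
\end{equation}

\begin{lemma}\label{lem:all}
We have $\Sigma\subset\omega$.
\end{lemma}
\begin{proof}
Suppose $z\in\Sigma\setminus\omega$. The closure of $\Gamma$ in $S^2$ is $C=\Gamma\cup\omega\cup\{\infty\}\subset\hat K$. It contains neither $z$ nor $-i$. By \eqref{nonsep}, these two points are joined by a simple polygonal arc which misses $C$. The complement of this arc in $S^2$ is simply connected, so $w\mapsto(z-w)/(w+i)$ has a continuous argument there. This argument is bounded on the compact set $C$.

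Since $\operatorname{Im}\ga\ge0$, the curve $\ga(\mu)+i$ has a continuous argument with values in $(0,\pi)$. Adding the two, we obtain a bounded continuous argument of $z-\ga(\mu)$. It differs from $\theta$ by a constant, which contradicts \eqref{wind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
Lemmas \ref{lem:om} and \ref{lem:all} show that $\Sigma$ is a connected dense subset of $\omega$. This gives (i). Assertions (ii) and (iii) are Lemmas \ref{lem:two} and \ref{lem:div}.
\end{proof}

\section{Infinite oscillations around singular solutions}\label{sec:bif}

\subsection{Singular solutions of the Dirichlet problem}
Theorem \ref{th:int} gives a singular solution of \eqref{ode} for each $\la$. To satisfy the boundary condition, we select such solutions continuously in $\la$.

\begin{lemma}\label{lem:sel}
For each $\tau\in\R$, equation \eqref{E} with $\la=e^{2\tau}$ has a solution $Y_\tau$ tending to $\infty$, such that $\tau\mapsto Y_\tau(0)$ is continuous and maps $\R$ onto $\R$.
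\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:om} to the nonlinearity $f_0$ with $\la=1$. We get a solution $V$ of $V''+e^{-2t}f_0(V)=0$ on $\R$ with $V(t)\to\infty$ as $t\to\infty$. It is concave and $V'>0$, so $V(t)\to-\infty$ as $t\to-\infty$. By Lemma \ref{lem:area} and \eqref{Fb},
\begin{equation}\label{V}
\lim_{t\to\infty}V'(t)=0,\qquad F(V(t))\le Ce^{2t}\quad(t\ge0).
\end{equation}
Put $V_\tau(t)=V(t-\tau)$ and $m_\tau=V_\tau'$. Then $-(m_\tau^2)'=2e^{2\tau-2t}f_0(V_\tau)m_\tau\ge0$.

\medskip\noindent\textbf{Step 1. The equation for the new parameter.}
Let $T\ge1$ be a constant to be chosen. Let $X$ be the Banach space of continuous functions $\psi(\tau,t)$ on $\R\times[T,\infty)$ with finite norm $\|\psi\|=\sup e^t|\psi(\tau,t)|$. Suppressing $\tau$, we set
\[
J\psi(t)=\int_t^\infty\psi(\sigma)\,d\sigma,\qquad
Mw(t)=\frac{1}{m_\tau(t)^2}\int_t^\infty w(\sigma)\,(-m_\tau^2)'(\sigma)\,d\sigma.
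\]
By \eqref{V}, $Mw(t)$ is an average of $w$ over $[t,\infty)$. In particular $|Mw(t)|\le\sup_{\sigma\ge t}|w(\sigma)|$.

We look for $Y_\tau$ in the form $Y_\tau(\phi(t))=V_\tau(t)$, where $\phi(t)=t-J\psi(t)$. In view of \eqref{en}, we require
\begin{equation}\label{fix}
\frac{m_\tau(t)^2}{(1+\psi(t))^2}=2\int_t^\infty e^{2\tau-2\phi(\sigma)}f\bigl(e^{-\phi(\sigma)},V_\tau(\sigma)\bigr)m_\tau(\sigma)\,d\sigma.
\end{equation}
For $|x|\le\frac12$ and $\sigma\ge1$ define
\[
H_\tau(\sigma,x)=e^{2x}\,\frac{f(e^{x-\sigma},V_\tau(\sigma))}{f_0(V_\tau(\sigma))}.
\]
Where the denominator vanishes, so does the numerator by \eqref{cmp}, and we read the quotient as $1$. By (A1) and \eqref{cmp} there is $C_0>0$, depending only on $L$, such that
\begin{equation}\label{H}
|H_\tau(\sigma,0)-1|\le C_0e^{-\sigma},\qquad|\partial_xH_\tau(\sigma,x)-2|\le C_0(|x|+e^{-\sigma}).
\end{equation}
Equation \eqref{fix} reads $(1+\psi)^{-2}=M[H_\tau(\cdot,J\psi)]$. This is equivalent to $(I+MJ)\psi=N(\psi)$, where
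\[
N(\psi)=\tfrac12\bigl((1+\psi)^{-2}-1+2\psi\bigr)-\tfrac12M\bigl[H_\tau(\cdot,J\psi)-1-2J\psi\bigr].
\]

\medskip\noindent\textbf{Step 2. The linear part.}
By Fubini's theorem,
\[
MJ\psi(t)=\int_t^\infty\Bigl(1-\frac{m_\tau(\sigma)^2}{m_\tau(t)^2}\Bigr)\psi(\sigma)\,d\sigma.
\]
The kernel is continuous and takes values in $[0,1]$. Hence $MJ$ maps $X$ into itself and $\|MJ-\frac12J\|\le\frac12$. Solving a first order linear equation for $J\psi$, we find that $I+\frac12J$ has the inverse
\[
w\longmapsto w(t)-\frac12\int_t^\infty e^{-(\sigma-t)/2}w(\sigma)\,d\sigma,
\]
whose norm is at most $\frac43$. Since $\frac43\cdot\frac12<1$, a Neumann series shows that $I+MJ$ is invertible, with $\|(I+MJ)^{-1}\|\le4$.

\medskip\noindent\textbf{Step 3. The fixed point.}
Let $\mathcal B=\{\psi\in X:\|\psi\|\le4C_0\}$, and take $T$ so large that $4C_0e^{-T}\le\frac12$. Then $|\psi|\le\frac12$ and $|J\psi|\le\frac12$ for $\psi\in\mathcal B$. After the substitution $\sigma\mapsto\sigma+\tau$, the integrand in \eqref{fix} is continuous and is dominated by a multiple of $-(V'^2)'$, which is integrable at $+\infty$. So $N(\psi)$ is continuous in $(\tau,t)$.

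By \eqref{H}, $\|N(0)\|\le C_0/2$, and $N:\mathcal B\to X$ is Lipschitz with constant at most $C_1e^{-T}$, where $C_1$ depends only on $L$. Enlarge $T$ so that $C_1e^{-T}\le\frac18$. Then $(I+MJ)^{-1}N$ maps $\mathcal B$ into itself and has Lipschitz constant at most $\frac12$. Let $\psi$ be its fixed point.

Since $\phi'=1+\psi\ge\frac12$, the function $Y_\tau=V_\tau\circ\phi^{-1}$ is of class $C^1$ on $[t_\tau,\infty)$, where $t_\tau=\phi(T)\in[T-\frac12,T+\frac12]$. It has positive derivative and tends to $\infty$. With $\la=e^{2\tau}$, equation \eqref{fix} becomes
\[
Y_\tau'(t)^2=2\int_t^\infty W(\sigma,Y_\tau)Y_\tau'\,d\sigma.
\]
Thus $Y_\tau$ is of class $C^2$, and differentiation shows that it solves \eqref{E}. We extend it to $[0,\infty)$, where it remains increasing by concavity. The quantities
\[
t_\tau,\qquad Y_\tau(t_\tau)=V(T-\tau),\qquad Y_\tau'(t_\tau)=\frac{V'(T-\tau)}{1+\psi(\tau,T)}
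\]
are continuous in $\tau$. Hence so is $Y_\tau(0)$.

\medskip\noindent\textbf{Step 4. The boundary values.}
As $\tau\to\infty$, we have $Y_\tau(0)\le V(T-\tau)\to-\infty$. For $\tau\le0$, we deduce from \eqref{en}, \eqref{cmp} and \eqref{V} that
\[
Y_\tau'(0)^2\le4V'(0)^2+2e^{L+2\tau}F(V(T-\tau))\le C_2^2,
\]
with $C_2$ independent of $\tau$. By concavity, $Y_\tau(0)\ge V(T-\tau)-C_2(T+1)\to\infty$ as $\tau\to-\infty$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
\begin{proof}[Proof of (i)]
By Lemma \ref{lem:sel} there is $\tau$ with $Y_\tau(0)=0$. Since $Y_\tau'>0$, the pair $\la=e^{2\tau}$, $U(r)=Y_\tau(\log(1/r))$ solves \eqref{sg}.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $\la=\la^*$ and $Y(t)=U^*(e^{-t})$. The Cauchy datum of $Y$ is $z=i\beta\in\Sigma$, where $\beta=|(U^*)'(1)|>0$. Let $\theta$ be as in \eqref{theta}. For $\mu\le-1$, both $Y-y_\mu=Y-\mu$ and its derivative are positive, so $0<\theta(\mu)<\pi/2$. By \eqref{wind} we can therefore define
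\[
\mu_k=\min\{\mu:\ \theta(\mu)=(k+\tfrac12)\pi\},\qquad u_k=v_{\mu_k}\qquad(k\ge1).
\]
Since $\theta$ is continuous, $\mu_k$ increases strictly to infinity.

The number $z-\ga(\mu_k)$ is a positive multiple of $(-1)^ki$. This gives $u_k(1)=0$ and the second assertion in \eqref{cross}. The first follows from Lemma \ref{lem:ang}. In particular $y_{\mu_k}\not\equiv0$. As $y_{\mu_k}$ is concave and nondecreasing with $y_{\mu_k}(0)=0$, it is positive on $(0,\infty)$. So $u_k$ solves \eqref{p}.

To prove \eqref{index}, we adapt the secant argument of Hopf \cite{Ho}. For $\nu<\mu$, the angle $\Theta[y_\mu-y_\nu]$ is a continuous argument of $\ga(\mu)-\ga(\nu)$, and it vanishes if $\mu\le-1$. Consider the injective curve
\[
\zeta(\mu)=\log|z-\ga(\mu)|+i\theta(\mu).
\]
If $\nu<\mu\le-1$, then $\zeta(\nu)-\zeta(\mu)$ has positive real part. Let $\alpha(\mu,\nu)$ be the continuous argument of $\zeta(\nu)-\zeta(\mu)$ on the half-plane $\{\nu<\mu\}$ which satisfies $|\alpha|<\pi/2$ for $\mu\le-1$.

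For very negative $\nu$, the real part of $\zeta(\nu)-\zeta(\mu)$ stays positive for all $\mu\in[-1,\mu_k]$. Hence $|\alpha(\mu_k,\nu)|<\pi/2$ for such $\nu$. By the minimality of $\mu_k$, the imaginary part of $\zeta(\nu)-\zeta(\mu_k)$ is negative for all $\nu<\mu_k$. It follows that
\begin{equation}\label{al}
-\pi<\alpha(\mu_k,\nu)<0\quad\text{for all }\nu<\mu_k.
\end{equation}

Now let $\nu=\mu-\e$ with $\e\to0^+$. Uniformly for $\mu\in[-1,\mu_k]$,
\[
\ga(\mu)-\ga(\nu)=e^{\zeta(\nu)}-e^{\zeta(\mu)}=e^{\zeta(\mu)}\bigl(\zeta(\nu)-\zeta(\mu)\bigr)(1+o(1)).
\]
So the continuous function $\Theta[y_\mu-y_{\mu-\e}]-\theta(\mu)-\alpha(\mu,\mu-\e)$ stays within $o(1)$ of a single multiple of $2\pi$ on this interval. At $\mu=-1$ its absolute value is less than $\pi$, so that multiple is zero. By \eqref{al},
\begin{equation}\label{sec}
(k-\tfrac12)\pi-o(1)\le\Theta[y_{\mu_k}-y_{\mu_k-\e}]\le(k+\tfrac12)\pi+o(1).
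\end{equation}

The quotients $(v_{\mu_k}-v_{\mu_k-\e})/\e$ solve linear radial equations with uniformly bounded potentials. These potentials converge pointwise to $\la^*\partial_sf(r,u_k)$ on $[0,1)$. Hence the quotients converge in $C^1([0,1])$ to the regular solution $\varphi$ of the linearized equation with $\varphi(0)=1$. By \eqref{sec} and Lemma \ref{lem:ang}, $\varphi$ has at least $k$ zeros in $(0,1]$ and at most $k$ zeros in $(0,1)$. By Sturm's oscillation theorem, these two counts are the numbers of nonpositive and of negative radial eigenvalues, respectively. This proves \eqref{index}.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\la\in\Lambda^*$. In the notation above,
\[
v_\mu(1)=\operatorname{Re}\ga(\mu)=-|z-\ga(\mu)|\cos\theta(\mu).
\]
By \eqref{wind}, this takes both signs on every half-line $(\mu_0,\infty)$.

Conversely, suppose that $\operatorname{Re}\ga$ takes both signs on every such half-line. It suffices to find a point of $\Sigma$ on the imaginary axis. We use the alternative of Lemma \ref{lem:om}. If $\omega\subset\Sigma$, take zeros $\mu_n\to\infty$ of $\operatorname{Re}\ga$; any accumulation point of $\ga(\mu_n)$ is as required. Otherwise $\ga(\mu)\in\omega$ for all large $\mu$. Since $\Sigma$ is dense in $\omega$, it has points on both sides of the imaginary axis. Since $\Sigma$ is connected, it meets the axis.
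\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By (iii), there are $n+1$ increasing positive values of $\mu$ at which $v_{\la^*,\mu}(1)$ has alternating signs. These signs persist for $\la$ near $\la^*$. Between consecutive values there is a zero of $\mu\mapsto v_{\la,\mu}(1)$, and each such zero gives a solution of \eqref{p}.
\end{proof}

\subsection{Proof of Theorem \ref{th:aut}}
\begin{proof}
Fix $\la>0$ and consider \eqref{E} on $\R$. For $\mu>0$ we have $y_\mu'>0$, because $f(\mu)>0$. By concavity $y_\mu$ has exactly one zero $t(\mu)$, and
\begin{equation}\label{sc}
\la(\mu)=\la e^{-2t(\mu)},\qquad u(\mu,e^{-t})=y_\mu(t+t(\mu)).
\end{equation}
Thus $v_{\la,\mu}(1)=y_\mu(0)$ has the sign of $\la(\mu)-\la$. Assertion (i) now follows from parts (i) and (iii) of Theorem \ref{th:main}. Assertion (ii) follows from \eqref{cross}, since $u_k=u(\mu_k,\cdot)$.

For (iii), let $(\la^*,U^*)$ solve \eqref{sg}. Take $\la=\la^*$, and let $z\in\Sigma$ be the datum of $U^*$. By Lemma \ref{lem:all}, there are $\nu_n\to\infty$ with $\ga(\nu_n)\to z$. Along any such sequence, $y_{\nu_n}\to y(\cdot;z)$ in $C^2_{\rm loc}(\R)$, and so $t(\nu_n)\to0$. By \eqref{sc}, $(\la(\nu_n),u(\nu_n,\cdot))\to(\la^*,U^*)$.

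Translating the zero of a solution to $t=0$, as in \eqref{sc}, gives a bijection from $\Sigma$ onto the set of all pairs solving \eqref{sg}. Being connected, $\Sigma$ is either a point or has the cardinality of the continuum. In the first case $\omega=\{z\}$, so $\ga(\mu)\to z$ as $\mu\to\infty$ and the whole curve converges.
\end{proof}

\section{Optimality}\label{sec:opt}
We use an estimate of Atkinson--Peletier \cite{AP1,AP2}, whose short proof we include.

\begin{lemma}\label{lem:AP}
Let $f=e^g$ with $g\in C^1([0,\infty))$, and suppose $g'\le b$ on $[0,\mu]$ for some $b>0$. Then
\[
\la(\mu)\le\frac8b\,e^{b\mu/2-g(\mu)}.
\]
\end{lemma}
\begin{proof}
Let $v$ be the radial solution of $-\Delta v=f(v)$ with $v(0)=\mu$. Its first zero is $R=\sqrt{\la(\mu)}$. Put $m=-rv'$, so that $m'=rf(v)$. On $(0,R)$,
\[
\Bigl(r^2f(v)-2m+\frac b2m^2\Bigr)'=rf(v)\,m\,(b-g'(v))\ge0.
\]
Hence $rm'\ge2m-\frac b2m^2$, that is, $(r^2/m)'\le br/2$. Since $r^2/m\to2/f(\mu)$ as $r\to0$, we get
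\[
-v'(r)\ge\frac{4f(\mu)r}{8+bf(\mu)r^2}.
\]
Integration over $(0,R)$ gives $\mu\ge\frac2b\log(1+bf(\mu)R^2/8)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:opt}]
(i) Lemma \ref{lem:AP} with $b=2a\mu$ gives $\la(\mu)\le4/(a\mu)$. Also $\la(\mu)\le4\mu$, because $f\ge1$. So the real analytic function $\la(\mu)$ tends to zero at both ends of $(0,\infty)$, and it takes each value finitely many times.

(ii) We may assume that $\Psi$ is nondecreasing and $\Psi(s)\ge e^{s^3}$. For $n\ge1$ put $a_n=5^n$, and choose an increasing sequence $b_n\ge2\log\Psi(a_{n+1})$. Let $g$ be smooth, with $g(0)=\log\Psi(a_1)$, with $g'$ positive and nondecreasing, and with $g'=b_n$ on $[a_n-\frac12,4a_n]$. On $[a_n,a_{n+1}]$ we have $g\ge b_n/2\ge\log\Psi$, and on $[0,a_1]$ we have $g\ge g(0)\ge\log\Psi$. Thus $f=e^g\ge\Psi$, and (A2) holds.

Since $g(4a_n)\ge3a_nb_n$, Lemma \ref{lem:AP} gives
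\begin{equation}\label{small}
\la_n:=\la(4a_n)\le\frac8{b_n}\,e^{-a_nb_n}\to0.
\end{equation}
By Theorem \ref{th:aut}(i), $\Lambda^*$ contains all small $\la>0$. By Theorem \ref{th:main}(ii), each of these values admits infinitely many solutions.

Now let $(\la^*,U^*)$ solve \eqref{sg}. By \eqref{small}, $\log(\la^*/\la_n)>a_nb_n$ for large $n$. For such $n$ put $y(t)=u(4a_n,e^{-t})$, $Y(t)=U^*(e^{-t})$ and $d=y-Y$. Then $d(0)=0$, $d(t)\to-\infty$ as $t\to\infty$, and
\[
d''=e^{-2t}\bigl(\la^*f(Y)-\la_nf(y)\bigr).
\]
At a zero of $d$ we have $d''>0$. So each positive zero is an endpoint of a component $(t_1,t_2)$ of $\{d>0\}$.

Let $\bar t$ be a maximum point of $d$ in such a component. From $d''(\bar t)\le0$ and $g'\le b_n$ on $[0,4a_n]$, we obtain
\[
b_nd(\bar t)\ge g(y(\bar t))-g(Y(\bar t))\ge\log(\la^*/\la_n)>a_nb_n.
\]
Since $y$ and $Y$ are increasing and $y(t_1)=Y(t_1)$, it follows that $y(t_2)-y(t_1)\ge d(\bar t)>a_n$. The total increase of $y$ is $4a_n$. Hence there are at most three components, and $d$ has at most six positive zeros.
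\end{proof}

\end{document}
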